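\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Rc}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Volume doubling and Harnack inequalities for sub-Laplacians without transverse symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that on a complete sub-Riemannian manifold of any step, the Bakry--Ledoux gradient estimate with an arbitrary multiplicative constant implies volume doubling, the Poincar\'e inequality and the parabolic Harnack inequality. Under the dimension-free estimate $|\nabla_\Ho P_tf|^2\le KP_t|\nabla_\Ho f|^2$, doubling is equivalent to the diffusive scaling of Brownian motion. For Riemannian foliations of step two whose leaves are minimal, but not necessarily totally geodesic, we derive the same three properties at small scales, and a Li--Yau inequality, from a lower bound on a Ricci-type tensor.
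\end{abstract}

\tableofcontents

\section{Introduction}

Volume doubling and the Poincar\'e inequality characterize the parabolic Harnack inequality \cite{Gri,SC,Sturm}. On a Riemannian manifold, all three follow from a lower bound on the Ricci curvature. Baudoin and Garofalo \cite{BG}, and then Baudoin, Bonnefont and Garofalo \cite{BBG}, extended this implication to sub-Riemannian manifolds with transverse symmetries by means of a generalized curvature-dimension inequality. Their argument follows Li and Yau \cite{LY}, and it needs the identity
\begin{equation}\label{commutation}
\left\langle \nabla_\Ho f,\nabla_\Ho|\nabla_\V f|^2\right\rangle=\left\langle \nabla_\V f,\nabla_\V|\nabla_\Ho f|^2\right\rangle
\end{equation}
between the horizontal and vertical gradients. For a Riemannian foliation, \eqref{commutation} means that the leaves are totally geodesic. Curvature-dimension inequalities are known in much greater generality \cite{BW,GT}. The problem addressed here is to obtain the Harnack theory from a curvature bound when \eqref{commutation} is not available.

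One notion of curvature bound makes sense in every step. It is the \emph{weak Bakry--\'Emery estimate} for the heat semigroup $P_t=e^{tL}$ of the sub-Laplacian,
\begin{equation}\label{BE}\tag{BE}
|\nabla_\Ho P_tf|^2\le K\,P_t|\nabla_\Ho f|^2,
\end{equation}
together with its dimensional form, the \emph{weak Bakry--Ledoux estimate}
\begin{equation}\label{BL}\tag{BL}
|\nabla_\Ho P_tf|^2+\frac{2t}{N}(LP_tf)^2\le K\,P_t|\nabla_\Ho f|^2 .
\end{equation}
When $K=1$, these are equivalent to the conditions $\mathrm{CD}(0,\infty)$ and $\mathrm{CD}(0,N)$ respectively \cite{BakryLedoux}. Driver and Melcher \cite{DM} proved \eqref{BE} on the Heisenberg group, where necessarily $K>1$, and Melcher \cite{Melcher} proved it on all Carnot groups.

When $K>1$, one can no longer differentiate at $t=0$. There is then no Bochner inequality, and the usual proofs of volume comparison do not apply. Accordingly, doubling appears as a separate hypothesis in the literature. The closest work is that of Coulhon, Jiang, Koskela and Sikora \cite{CJKS}, who relate estimates such as \eqref{BE} to gradient bounds for harmonic functions on spaces which are already known to be doubling and to satisfy a Gaussian upper bound. As far as we know, it was open whether \eqref{BL} implies any of these properties. We prove that it implies all of them.

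\subsection*{Main results}

\begin{itemize}
\item \textbf{Doubling from a weak gradient bound.}
On a complete sub-Riemannian manifold, \eqref{BL} implies volume doubling, the Poincar\'e inequality and the parabolic Harnack inequality (Corollary \ref{cor:BL}). The constants depend only on $K$ and $N$. They do not depend on the step, the rank or the dimension of the manifold.

\item \textbf{A characterization of doubling.}
If \eqref{BE} holds at all times, then doubling and the parabolic Harnack inequality are each equivalent to the moment bound
\[
\mathbb E_x\, d(x,\xi_t)\le\Lambda\sqrt t,
\]
where $\xi$ is the diffusion generated by $L$ and $d$ is the sub-Riemannian distance (Theorems \ref{thm:main} and \ref{thm:equiv}).

\item \textbf{A Li--Yau inequality for foliations with minimal leaves.}
Under a lower bound on the Ricci-type tensor of Baudoin \cite{Baudoin} along the canonical variation of the metric, positive solutions of the horizontal heat equation satisfy
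\[
|\nabla_\Ho\log u|^2+\frac12|\nabla_\V\log u|\le\alpha\,\partial_t\log u+\frac Ct,\qquad 0<t\le1
\]
(Theorem \ref{thm:LY}). No bound on the curvature of the leaves or on their second fundamental form is assumed.

\item \textbf{Geometric consequences.}
The same tensorial bound gives doubling, Poincar\'e and Harnack inequalities at small scales with uniform constants (Theorem \ref{thm:foliation}). It also gives a distance comparison theorem and a Bonnet--Myers bound for the sub-Riemannian diameter (Corollary \ref{cor:Myers}).
\end{itemize}

The first two results rest on the fact that the heat kernel is comparable to a constant on a set carrying a definite part of its mass. The idea of controlling the fluctuations of $\log p_t$ by a local Poincar\'e inequality comes from the work of Salez on the cutoff phenomenon \cite{Salez}. We apply it to a truncation of $\log p_t$, whose energy is linear in the height of the truncation while its variance is quadratic.

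For the Li--Yau inequality we use a concave function of the vertical gradient, an idea of Cao and Yau \cite{CaoYau}. Their estimate concerns sums of squares on closed manifolds, with constants depending on the structure functions of the vector fields. Here minimality allows the curvature bound itself to control the failure of \eqref{commutation}, and a time-dependent concave function gives the scale-invariant order $1/t$.

\subsection*{Outlook}

The hypothesis of Section \ref{sec:doubling} applies in every step but is not tensorial, whereas that of Section \ref{sec:foliation} is tensorial but forces step two. We do not know whether a lower bound on a Ricci-type tensor alone yields the Harnack inequality in step three or more. We also make no attempt to optimize the constants. It would be interesting to know whether the doubling constant under \eqref{BL} is at most exponential in $N$, as it is when $K=1$.

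\medskip

\textbf{Notations:}
\begin{itemize}
\item $\Gamma(f,h)=\langle\nabla_\Ho f,\nabla_\Ho h\rangle$ and $\Gamma(f)=\Gamma(f,f)$.
\item $B(x,r)$ is the open ball for the sub-Riemannian distance $d$, and $f_B$ is the mean of $f$ on a ball $B$.
\item $\|\cdot\|_q$ is the norm of $L^q(\mu)$.
\end{itemize}

\section{Volume doubling from weak gradient bounds}\label{sec:doubling}

\subsection{Framework and assumptions}

Let $M$ be a connected smooth manifold with a smooth positive measure $\mu$ and a bracket generating sub-bundle $\Ho$ equipped with a metric. The case $\Ho=TM$ is allowed. We assume that $(M,d)$ is complete. The sub-Laplacian $L$ is the generator of the Dirichlet form
\[
\E(f,h)=\int_M\Gamma(f,h)\,d\mu,
\]
whose domain $\Dom$ is the closure of $C_0^\infty(M)$. This domain contains the compactly supported Lipschitz functions.

The semigroup $P_t$ has a smooth, positive and symmetric kernel $p_t(x,y)$. The curve $t\mapsto p_t(x,\cdot)$ is smooth with values in $L^2(\mu)$ and lies in the domain of $L$. By hypoellipticity, $P_t$ maps $L^1(\mu)$ and $L^2(\mu)$ continuously into $C^\infty(M)$. The inequalities below therefore hold at every point when they are extended by density.

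Fix $T\in(0,\infty]$. We say that \eqref{BE} or \eqref{BL} holds up to time $T$ if it holds for all $f\in C_0^\infty(M)$ and all finite $t\in(0,T]$. We use the same convention for the \emph{diffusive bound}
\begin{equation}\label{D}\tag{D}
\int_M d(x,y)\,p_t(x,y)\,d\mu(y)\le\Lambda\sqrt t,\qquad x\in M.
\end{equation}
We always take $K,N,\Lambda\ge1$.

The properties to be proved are the following. They are said to hold up to scale $r_0$ if they hold for all $x\in M$ and all finite $r\in(0,r_0]$.
\begin{enumerate}
\item \emph{Volume doubling:} $\mu(B(x,2r))\le C\mu(B(x,r))$.
\item \emph{Poincar\'e inequality:} for $B=B(x,r)$ and $f\in C^\infty(M)$,
\[
\int_B|f-f_B|^2d\mu\le Cr^2\int_B\Gamma(f)\,d\mu .
\]
\item \emph{Parabolic Harnack inequality:} every non-negative solution of $\partial_tu=Lu$ on $(0,4r^2)\times B(x,2r)$ satisfies
\[
\sup_{(r^2,2r^2)\times B(x,r)}u\le C\inf_{(3r^2,4r^2)\times B(x,r)}u .
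\]
\end{enumerate}
The \emph{weak} Poincar\'e inequality is (ii) with the integral on the right taken over $B(x,Cr)$. We will use the following theorem, see \cite{Jerison,SC,Sturm}.

\begin{theorem}\label{thm:GSC}
If volume doubling and the weak Poincar\'e inequality hold up to scale $r_0$, then the Poincar\'e and parabolic Harnack inequalities hold up to scale $cr_0$. The new constants, including $c$, depend only on those in the hypothesis. Conversely, the parabolic Harnack inequality at all scales implies volume doubling at all scales.
\end{theorem}

\begin{example}\label{ex:OU}
On a Carnot group, \eqref{BE} holds at all times by \cite{Melcher}, and \eqref{D} follows by dilation. The Ornstein--Uhlenbeck operator on $\mathbb R$ satisfies \eqref{BE} with $K=1$, but the Gaussian measure is not doubling up to any scale. Some hypothesis such as \eqref{D} is therefore needed in addition to \eqref{BE}.
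\end{example}

\subsection{Variance and total variation estimates}

The first lemma is the usual semigroup interpolation, in which the constant $K$ causes no difficulty.

\begin{lemma}\label{lem:variance}
Assume \eqref{BE} up to time $T$. Then $P_t1=1$, and for $t\le T$ and $f\in\Dom$,
\begin{equation}\label{variance}
\frac{2t}{K}\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2\le 2Kt\,P_t\Gamma(f).
\end{equation}
\end{lemma}

\begin{proof}
By density, \eqref{BE} holds on $\Dom$. By completeness there are compactly supported Lipschitz functions $\chi_k\ge0$ increasing to $1$ with $\|\Gamma(\chi_k)\|_\infty\to0$. Applying \eqref{BE} to them shows that $P_t1$ is constant on $M$. It solves the heat equation and tends to $1$ as $t\to0$, so it equals $1$.

For $f\in C_0^\infty(M)$ we have
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_s\Gamma(P_{t-s}f)\,ds .
\]
By \eqref{BE}, the integrand lies between $K^{-1}\Gamma(P_tf)$ and $KP_t\Gamma(f)$. This proves \eqref{variance}, which extends to $\Dom$ by density.
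\end{proof}

We deduce that the heat kernel is continuous in total variation, uniformly at each scale. Set
\[
\delta=\frac1{288K\Lambda^2}.
\]

\begin{lemma}\label{lem:TV}
Assume \eqref{BE} and \eqref{D} up to time $T$. For $x,y\in M$ and $t\le T$,
\begin{align}
\|p_t(x,\cdot)-p_t(y,\cdot)\|_1&\le\sqrt{\frac K{2t}}\;d(x,y),\label{TVspace}\\
\|p_\tau(x,\cdot)-p_t(x,\cdot)\|_1&\le\frac1{24},\qquad t\le\tau\le(1+\delta)t.\label{TVtime}
\end{align}
\end{lemma}

\begin{proof}
If $f\in C_0^\infty(M)$ and $|f|\le1$, then $\Gamma(P_tf)\le K/2t$ by \eqref{variance}. This gives \eqref{TVspace} by duality. Now write $\tau=t+s$ with $s\le\delta t$. The semigroup property, \eqref{TVspace} and \eqref{D} give
\begin{align*}
\|p_{t+s}(x,\cdot)-p_t(x,\cdot)\|_1&\le\int_Mp_s(x,y)\,\|p_t(y,\cdot)-p_t(x,\cdot)\|_1\,d\mu(y)\\
&\le\Lambda\sqrt{\frac{Ks}{2t}}\le\frac1{24}. \qedhere
\end{align*}
\end{proof}

\subsection{Concentration of the heat kernel}

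In this subsection $x$ is fixed. We write $p_t=p_t(x,\cdot)$ and denote by $\nu_t$ the probability measure $p_t\,d\mu$. Let $a\le b$ be lower and upper quartiles of $\log p_t$ under $\nu_t$, that is,
\begin{equation}\label{quartiles}
\begin{aligned}
\nu_t(\log p_t<a)&\le\tfrac14\le\nu_t(\log p_t\le a),\\
\nu_t(\log p_t>b)&\le\tfrac14\le\nu_t(\log p_t\ge b).
\end{aligned}
\end{equation}
The following estimate is the main step of the proof.

\begin{proposition}\label{prop:flat}
Assume \eqref{BE} and \eqref{D} up to time $T$. If $t\le T/2$, then
\[
b-a\le\frac{1024K}{\delta}.
\]
\end{proposition}

\begin{proof}
Put $w=b-a$. We may assume that $w\ge4$. For $u\ge0$ define
\[
\psi(u)=\min\{(\log u-a)_+,\,w\},\qquad\Phi(u)=\int_0^u\psi(s)\,ds .
\]
The function $\psi$ is Lipschitz and vanishes near $0$. Hence $f_\tau=\psi(p_\tau)$ belongs to $\Dom$, and the chain rule gives, almost everywhere,
\[
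\Gamma(f_\tau,p_\tau)=1_{\{a<\log p_\tau<b\}}\frac{\Gamma(p_\tau)}{p_\tau}=\Gamma(f_\tau)\,p_\tau .
\]
Since $\psi$ is Lipschitz, the functional $u\mapsto\int\Phi(u_+)\,d\mu$ is of class $C^1$ on $L^2(\mu)$. Therefore
\[
\frac d{d\tau}\int_M\Phi(p_\tau)\,d\mu=\int_Mf_\tau\,Lp_\tau\,d\mu=-\E(f_\tau,p_\tau)=-\int_M\Gamma(f_\tau)\,d\nu_\tau .
\]
As $0\le\Phi(u)\le wu$, integration in time yields
\[
\int_t^{(1+\delta)t}\int_M\Gamma(f_\tau)\,d\nu_\tau\,d\tau\le\int_M\Phi(p_t)\,d\mu\le w .
\]
Choose $\tau\in[t,(1+\delta)t]$ such that $\int\Gamma(f_\tau)\,d\nu_\tau\le w/(\delta t)$. Since $\tau\le2t\le T$, the upper bound in \eqref{variance} gives
\begin{equation}\label{varupper}
\mathrm{Var}_{\nu_\tau}(f_\tau)\le\frac{4Kw}{\delta}.
\end{equation}

We now bound this variance from below. Let $E=\{|p_\tau-p_t|>p_t/2\}$. By \eqref{TVtime}, we have $\nu_t(E)\le2\|p_\tau-p_t\|_1\le1/12$. Consider the sets
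\[
E_-=\{\log p_t\le a\}\setminus E,\qquad E_+=\{\log p_t\ge b\}\setminus E .
\]
From \eqref{quartiles} and \eqref{TVtime},
\[
\nu_\tau(E_\pm)\ge\frac14-\frac1{12}-\frac1{24}=\frac18 .
\]
Outside $E$ we have $|\log p_\tau-\log p_t|\le1$. Thus $f_\tau\le1$ on $E_-$ and $f_\tau\ge w-1$ on $E_+$. It follows that
\[
\mathrm{Var}_{\nu_\tau}(f_\tau)=\frac12\iint(f_\tau(y)-f_\tau(y'))^2\,d\nu_\tau(y)\,d\nu_\tau(y')\ge\frac{(w-2)^2}{64}\ge\frac{w^2}{256}.
\]
Comparison with \eqref{varupper} completes the proof.
\end{proof}

\subsection{The doubling property}

To pass from the heat kernel to balls, we use the least volume needed to carry a given part of its mass.

\begin{proposition}\label{prop:doubling}
Assume \eqref{BE} and \eqref{D} up to time $T$. Then volume doubling holds up to scale $\sqrt{T/64K}$, with a constant depending only on $K$ and $\Lambda$.
\end{proposition}

\begin{proof}
Fix $x$, and for $0<\beta<1$ set
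\[
V_\beta(t)=\inf\{\mu(E):\ \nu_t(E)\ge\beta\}.
\]
Let $t\le T/2$ and let $a,b$ be as in \eqref{quartiles}. The set $\{\log p_t\ge a\}$ has $\nu_t$-measure at least $3/4$ and $\mu$-measure at most $e^{-a}$. On the other hand, if $\nu_t(E)\ge1/2$, then
\[
\frac14\le\nu_t(E\cap\{\log p_t\le b\})\le e^b\mu(E).
\]
Proposition \ref{prop:flat} therefore gives
\[
V_{3/4}(t)\le C_0V_{1/2}(t),\qquad C_0=4e^{1024K/\delta}.
\]
By \eqref{TVtime}, a set of measure at least $3/4$ at time $t/(1+\delta)$ has measure at least $1/2$ at time $t$. Hence
\begin{equation}\label{timedoubling}
V_{3/4}(t)\le C_0\,V_{3/4}\left(\frac t{1+\delta}\right).
\end{equation}

We claim that
\begin{equation}\label{sandwich}
\frac12\,\mu\left(B\left(x,\sqrt{t/8K}\right)\right)\le V_{3/4}(t)\le\mu\left(B(x,4\Lambda\sqrt t)\right).
\end{equation}
The upper bound follows from \eqref{D} and Markov's inequality. For the lower bound, let $\nu_t(E)\ge3/4$. By \eqref{TVspace}, we have $P_t1_E\ge1/2$ on $B(x,\sqrt{t/8K})$. The symmetry of the kernel gives $\mu(E)=\int P_t1_E\,d\mu$, and the claim follows.

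Finally, take $t=32Kr^2$ and let $k$ be the least integer with $(1+\delta)^k\ge512K\Lambda^2$. From \eqref{timedoubling} and \eqref{sandwich} we obtain
\[
\mu(B(x,2r))\le2V_{3/4}(t)\le2C_0^k\,V_{3/4}\left((1+\delta)^{-k}t\right)\le2C_0^k\,\mu(B(x,r)). \qedhere
\]
\end{proof}

\subsection{Poincar\'e and Harnack inequalities}

The next lemma does not use \eqref{BE}, and it will be applied again in Section \ref{sec:foliation}. Its last step is the argument of Kusuoka and Stroock \cite{KS}.

\begin{lemma}\label{lem:poincare}
Assume that $P_t1=1$, that \eqref{D} holds up to time $T$, and that volume doubling holds up to scale $\eta\sqrt T$ for some $\eta\in(0,1)$. Assume also that for $t\le T$,
\begin{equation}\label{overlap}
\int_M\min\{p_t(y,\cdot),p_t(y',\cdot)\}\,d\mu\ge\eta\qquad\text{whenever }d(y,y')\le\eta\sqrt t .
\end{equation}
Then the Poincar\'e and parabolic Harnack inequalities hold up to scale $c\sqrt T$. All constants depend only on $\Lambda$, $\eta$ and the doubling constant.
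\end{lemma}

\begin{proof}
Let $B=B(x,r)$ with $r\le c\sqrt T$, where $c$ is small enough. Set
\[
t=(2r/\eta)^2,\qquad R=8\Lambda\sqrt t/\eta,\qquad\Omega=B(x,r+2R).
\]
Let $\zeta$ be the exit time of $\xi$ from $\Omega$. If $\xi_0=y\in B$ and $\zeta\le t$, then either $d(y,\xi_t)\ge R$ or $d(\xi_\zeta,\xi_t)\ge R$. The strong Markov property and \eqref{D} give
\[
\mathbb P_y(\zeta\le t)\le\frac{2\Lambda\sqrt t}R=\frac\eta4 .
\]
Thus the Dirichlet heat kernel of $\Omega$ satisfies $\|p_t(y,\cdot)-p_t^\Omega(y,\cdot)\|_1\le\eta/4$. For $y,y'\in B$, the function $q=\min\{p^\Omega_t(y,\cdot),p^\Omega_t(y',\cdot)\}$ then has integral at least $\eta/2$ by \eqref{overlap}. By the Cauchy--Schwarz inequality,
\[
p^\Omega_{2t}(y,y')\ge\int_\Omega q^2\,d\mu\ge\frac{\eta^2}{4\mu(\Omega)} .
\]

The Neumann semigroup $P^N_s$ of $\Omega$ is symmetric and conservative, and it dominates the Dirichlet semigroup. The spectral theorem gives, for $f\in C^\infty(M)$,
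\begin{align*}
2t\int_\Omega\Gamma(f)\,d\mu&\ge\int_\Omega f\,(f-P^N_{2t}f)\,d\mu\\
&\ge\frac12\iint_{B\times B}p^\Omega_{2t}(y,y')(f(y)-f(y'))^2\,d\mu(y)\,d\mu(y')\\
&\ge\frac{\eta^2\mu(B)}{4\mu(\Omega)}\int_B|f-f_B|^2\,d\mu .
\end{align*}
Doubling bounds $\mu(\Omega)/\mu(B)$, so this is the weak Poincar\'e inequality. We conclude by Theorem \ref{thm:GSC}.
\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{thm:main}
Assume \eqref{BE} and \eqref{D} up to time $T\in(0,\infty]$. Then volume doubling, the Poincar\'e inequality and the parabolic Harnack inequality hold up to scale $c\sqrt T$. All constants depend only on $K$ and $\Lambda$.
\end{theorem}

\begin{proof}
Doubling is Proposition \ref{prop:doubling}. Two probability densities $p,p'$ satisfy $\int\min\{p,p'\}\,d\mu=1-\frac12\|p-p'\|_1$. Hence \eqref{TVspace} gives \eqref{overlap} with $\eta=1/(8\sqrt K)$, and Lemma \ref{lem:poincare} applies.
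\end{proof}

\begin{corollary}\label{cor:BL}
Assume \eqref{BL} up to time $T\in(0,\infty]$. Then the conclusions of Theorem \ref{thm:main} hold, with constants depending only on $K$ and $N$.
\end{corollary}

\begin{proof}
Clearly \eqref{BE} holds, and \eqref{BL} extends to $\Dom$. Apply it to $f=(R-d(x,\cdot))_+$. We get $|LP_sf|\le\sqrt{KN/2s}$, and therefore
\[
\int_M\min\{d(x,y),R\}\,p_t(x,y)\,d\mu(y)=f(x)-P_tf(x)\le\sqrt{2KNt}.
\]
Letting $R\to\infty$ proves \eqref{D} with $\Lambda=\sqrt{2KN}$.
\end{proof}

The diffusive bound is also necessary.

\begin{theorem}\label{thm:equiv}
Assume \eqref{BE} at all times. The following are equivalent:
\begin{enumerate}
\item \eqref{D} holds at all times, for some $\Lambda$;
\item volume doubling holds at all scales;
\item the parabolic Harnack inequality holds at all scales.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorems \ref{thm:main} and \ref{thm:GSC}, it remains to deduce (i) from (ii). Let $C$ be the doubling constant. Put $r=4\sqrt{Ct}$ and $f=(1-d(x,\cdot)/r)_+$. By the spectral theorem,
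\[
\|f-P_tf\|_2^2\le t\,\E(f,f)\le\frac t{r^2}\,\mu(B(x,r))\le\frac1{16}\,\mu(B(x,r/2)).
\]
There is thus a point $y\in B(x,r/2)$ at which $|f-P_tf|\le1/4$. At this point,
\[
P_t1_{B(x,r)}(y)\ge P_tf(y)\ge\frac14 .
\]
Let $h=\min\{d(x,\cdot),R\}$, so that $R-h\in\Dom$. By \eqref{variance}, the variance of $h$ under $p_t(y,\cdot)\,d\mu$ is at most $2Kt$. Since $h\le r$ on a set of probability at least $1/4$, we obtain $P_th(y)\le r+\sqrt{8Kt}$. By \eqref{BE}, the function $P_th$ is $\sqrt K$-Lipschitz. Hence
\[
P_th(x)\le(1+\sqrt K)\,r+\sqrt{8Kt},
\]
and we let $R\to\infty$.
\end{proof}

\section{Riemannian foliations with minimal leaves}\label{sec:foliation}

\subsection{The curvature assumption}

Let $(M,g)$ be a complete connected Riemannian manifold with a Riemannian foliation, for which $g$ is bundle-like and the leaves are minimal. Let $\V$ be the tangent bundle of the leaves. We assume that $\Ho=\V^\perp$ is bracket generating, and we denote its rank by $n$. We take for $\mu$ the Riemannian volume. Since $d$ dominates the Riemannian distance $d_g$, we are in the framework of Section \ref{sec:doubling}.

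Let $D$ be the Levi-Civita connection and $R$ its curvature tensor. Let $(X_i)$ and $(Z_a)$ be local orthonormal frames of $\Ho$ and $\V$. For horizontal $X,Y$ and vertical $Z,Z'$, set
\[
A_XY=(D_XY)_\V=\tfrac12[X,Y]_\V,\qquad S_X(Z,Z')=\langle D_ZX,Z'\rangle .
\]
Up to sign, $S$ is the second fundamental form of the leaves. We write $|A|^2=\sum_{i,j}|A_{X_i}X_j|^2$ and $|S|^2=\sum_{i,a,b}S_{X_i}(Z_a,Z_b)^2$. Since $A$ is skew-symmetric and $S_X$ has trace zero,
\[
Lf=\sum_{i=1}^n\mathrm{Hess}f(X_i,X_i).
\]

We use the Ricci-type tensor introduced by Baudoin \cite{Baudoin}. In terms of $D$, its quadratic form is
\[
\Rc(W,W)=\sum_{i=1}^n\left(\langle R(W,X_i)X_i,W\rangle-|(D_WX_i)_\V|^2\right).
\]
Consider the canonical variation $g_\eps=g_\Ho\oplus\frac1\eps g_\V$, with norm $|\cdot|_\eps$. Each $g_\eps$ is bundle-like, has minimal leaves and defines the same operator $L$. Let $\Rc_\eps$ be its tensor. Throughout this section we assume that there are $\rho,\kappa>0$ such that
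\begin{equation}\label{curv}
\Rc_\eps(W,W)\ge\frac1\eps\left(\rho\,|W_\V|_\eps^2-\kappa\,|W_\Ho|^2\right),\qquad W\in TM,\quad0<\eps\le1 .
\end{equation}
The letters $c,C,C_1,C_2$ denote positive constants depending only on $n,\rho,\kappa$.

Although \eqref{curv} is only a lower bound, it controls both $A$ and $S$.

\begin{lemma}\label{lem:AS}
We have $|A|^2\le n\kappa/4$ and $|S|^2\le n\kappa/8$.
\end{lemma}

\begin{proof}
Let $s$ be the scalar curvature of the local leaf space, which does not depend on $\eps$. We use O'Neill's formulas \cite[Chapter 9]{Besse} for $g_\eps$. The sectional curvatures of the planes $X_i\wedge X_j$, $i\ne j$, add up to $s-3|A|^2/\eps$. Since the mean curvature vanishes, those of the planes $X_i\wedge Z_a$ add up to $|A|^2/\eps-|S|^2$. Therefore
\begin{equation}\label{traces}
\sum_i\Rc_\eps(X_i,X_i)=s-\frac4\eps|A|^2,\qquad\sum_a\Rc_\eps(\sqrt\eps Z_a,\sqrt\eps Z_a)=\frac1\eps|A|^2-2|S|^2 .
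\end{equation}
The first sum is at least $-n\kappa/\eps$. Letting $\eps\to0$ gives the bound on $A$. The second sum is non-negative for $\eps=1$, so $|S|^2\le|A|^2/2$.
\end{proof}

\begin{remark}
By O'Neill's formulas, the limit of $\eps\,\Rc_\eps(X+\sqrt\eps Z,X+\sqrt\eps Z)$ as $\eps\to0$ is
\[
\sum_{i,j}\langle A_{X_i}X_j,Z\rangle^2-4\sum_i|A_XX_i|^2 .
\]
Thus \eqref{curv} forces $\Ho+[\Ho,\Ho]=TM$. Conversely, every compact foliation as above of step two satisfies \eqref{curv} after the dilation $g\mapsto\lambda^2g_\Ho\oplus\lambda^4g_\V$ with $\lambda$ large. If \eqref{curv} held for all $\eps>0$, then \eqref{traces} would give $S=0$. The restriction to a bounded range of $\eps$ is therefore necessary for leaves which are not totally geodesic.
\end{remark}

\subsection{Bochner inequalities}

\begin{lemma}\label{lem:bochner}
For $f\in C^\infty(M)$ and $W=\nabla f$,
\[
\frac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle=\sum_{i=1}^n\left|D_{X_i}W-(D_WX_i)_\V\right|^2+\Rc(W,W).
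\]
The horizontal components contribute at least $\frac1n(Lf)^2$ to the sum of squares.
\end{lemma}

\begin{proof}
The Ricci identity gives
\[
\frac12L|\nabla f|^2=\sum_i\left(|D_{X_i}W|^2+(D_W\mathrm{Hess}f)(X_i,X_i)+\langle R(W,X_i)X_i,W\rangle\right).
\]
On the other hand, the matrix $\langle D_WX_i,X_j\rangle$ is skew-symmetric, so
\[
W(Lf)=\sum_i\left((D_W\mathrm{Hess}f)(X_i,X_i)+2\langle D_{X_i}W,(D_WX_i)_\V\rangle\right).
\]
Subtract and complete the square. The last assertion follows from $\sum_i\langle D_{X_i}W,X_i\rangle=Lf$.
\end{proof}

Apply the lemma to a Riemannian distance function $\varrho=d_g(x,\cdot)$. Along a minimizing unit speed geodesic $\gamma$ issued from $x$, we obtain
\begin{equation}\label{riccati}
(L\varrho)'+\frac1n(L\varrho)^2\le-\Rc(\dot\gamma,\dot\gamma).
\end{equation}
Since $\Rc\ge-\kappa g$, this recovers the comparison theorem of \cite{Baudoin} in the form
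\begin{equation}\label{comparison}
L\varrho\le\frac n\varrho+\sqrt{n\kappa},
\end{equation}
valid away from $x$ and its cut locus.

Set $\Gamma^\V(f,f')=\langle\nabla_\V f,\nabla_\V f'\rangle$, $\Gamma^\V(f)=\Gamma^\V(f,f)$, and
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma_2^\V(f)=\tfrac12L\Gamma^\V(f)-\Gamma^\V(f,Lf).
\]

\begin{proposition}\label{prop:CD}
Let $f\in C^\infty(M)$, $h=\Gamma(f)$ and $z=\Gamma^\V(f)$. Then
\begin{equation}\label{defect}
|\Gamma(f,z)-\Gamma^\V(f,h)|\le2|S|\sqrt h\,z ,
\end{equation}
and for $0<\eps\le1$,
\begin{equation}\label{CD}
\Gamma_2(f)+\eps\Gamma_2^\V(f)\ge\frac1n(Lf)^2+\frac{\eps\,\Gamma(z)}{5z}+(\rho-n\kappa\eps)z-\frac{9n\kappa}\eps h .
\end{equation}
The quotient $\Gamma(z)/z$ is read as $0$ where $z=0$.
\end{proposition}

\begin{proof}
Write $X=\nabla_\Ho f$ and $Z=\nabla_\V f$. Since $A_XX=0$, we have
\[
\Gamma(f,z)=2\,\mathrm{Hess}f(X,Z),\qquad\Gamma^\V(f,h)=2\,\mathrm{Hess}f(X,Z)+2S_X(Z,Z).
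\]
This proves \eqref{defect}.

Now apply Lemma \ref{lem:bochner} to $g_\eps$, with Levi-Civita connection $D^\eps$. The gradient of $f$ is $W=X+\eps Z$. The left side of the formula is $\Gamma_2(f)+\eps\Gamma_2^\V(f)$, and \eqref{curv} gives $\Rc_\eps(W,W)\ge\rho z-\kappa h/\eps$. This proves \eqref{CD} where $z=0$.

Where $z>0$, we also keep the components of the squares along $\eps Z$. We have $|\eps Z|^2_\eps=\eps z$ and
\[
g_\eps\left(D^\eps_{X_i}W-D^\eps_WX_i,\;\eps Z\right)=\frac\eps2X_iz+2\langle A_{X_i}X,Z\rangle-\eps S_{X_i}(Z,Z).
\]
Use the inequality $(a+b)^2\ge\frac45a^2-4b^2$ and Lemma \ref{lem:AS}. These components contribute at least
\[
\frac1{\eps z}\left(\frac{\eps^2}5\Gamma(z)-32|A|^2hz-8\eps^2|S|^2z^2\right)\ge\frac{\eps\,\Gamma(z)}{5z}-\frac{8n\kappa}\eps h-n\kappa\eps z .
\]
Adding the contributions gives \eqref{CD}.
\end{proof}

\subsection{A Li--Yau inequality}

\begin{theorem}\label{thm:LY}
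Assume \eqref{curv} and let $\alpha=2+100n\kappa/\rho$. Every positive solution of $\partial_tu=Lu$ on $(0,1]\times M$ satisfies
\begin{equation}\label{LiYau}
|\nabla_\Ho\log u|^2+\frac12|\nabla_\V\log u|\le\alpha\,\partial_t\log u+\frac Ct .
\end{equation}
\end{theorem}

\begin{proof}
By a small time shift and a passage to the limit, we may assume that $u$ is smooth and positive on $[0,t_0]\times M$ with $t_0\le1$. Let $v=\log u$, $h=\Gamma(v)$ and $z=\Gamma^\V(v)$. Then $\partial_tv=Lv+h$. The operator $\mathcal A=L+2\Gamma(v,\cdot)-\partial_t$ satisfies
\begin{equation}\label{evolution}
\mathcal A\,\partial_tv=0,\qquad\tfrac12\mathcal Ah=\Gamma_2(v),\qquad\tfrac12\mathcal Az=\Gamma_2^\V(v)+\Gamma(v,z)-\Gamma^\V(v,h).
\end{equation}

\medskip\noindent\emph{Step 1: the test function.}
Let $\theta\in(0,1)$ be a small constant, depending only on $n,\rho,\kappa$. The other constants do not depend on $\theta$ until it is fixed in Step 3. Define
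\[
\eps(t,z)=\left((\theta t)^{-5/2}+z\right)^{-2/5},\qquad\Psi(t,z)=\int_0^z\eps(t,z')\,dz',
\]
with $\Psi(0,z)=0$. From the definition,
\begin{equation}\label{eps}
\eps\le\theta t,\qquad\eps^{5/2}z\le1,\qquad\eps^{-2}\le(\theta t)^{-2}+\sqrt\theta\,z .
\end{equation}
Moreover $t\,\partial_t\eps\le\eps$, and $\eps(t,z)\le\eps(t,z')\le(z/z')^{2/5}\eps(t,z)$ for $0<z'\le z$. Hence
\begin{equation}\label{Psi}
\eps z\le\Psi\le\tfrac53\eps z,\qquad\partial_t\Psi\le\tfrac53\theta z,\qquad z\,\partial_z^2\Psi\ge-\tfrac25\eps .
\end{equation}
We will estimate
\[
F=h+\Psi(t,z)-\alpha\,\partial_tv .
\]
Put $Q=\frac1n(Lv)^2+\rho z$. We have
\begin{equation}\label{Fid}
F+(\alpha-1)h=\Psi-\alpha Lv\le\alpha|Lv|+\tfrac53\eps z .
\end{equation}
Since $\eps z\le\min\{\theta tz,\,z^{3/5}\}$, it follows that
\begin{equation}\label{FQ}
F+h\le C_1(1+Q)^{3/5},\qquad F\le C_1\left(\theta t\,Q+\frac1{\theta t}\right).
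\end{equation}

\medskip\noindent\emph{Step 2: a differential inequality.}
Apply \eqref{CD} at each point with $\eps=\eps(t,z)$. By \eqref{Psi}, the term $\eps\Gamma(z)/5z$ absorbs the term $\frac12\partial_z^2\Psi\;\Gamma(z)$ produced by the chain rule. Where $z=0$ we have $\Gamma(z)=0$, and there is nothing to absorb. With \eqref{evolution} and \eqref{defect} we obtain
\[
\tfrac12\mathcal AF\ge\frac1n(Lv)^2+(\rho-n\kappa\theta-\theta)z-\frac{9n\kappa}\eps h-2\eps|S|\sqrt h\,z .
\]
By Lemma \ref{lem:AS} and \eqref{eps},
\[
2\eps|S|\sqrt h\,z\le\frac{n\kappa}\eps h+\eps^3z^2\le\frac{n\kappa}\eps h+\sqrt\theta\,z .
\]
Where $F\ge0$, \eqref{Fid} gives $h\le2|Lv|+\frac{5\eps z}{3(\alpha-1)}$. By the choice of $\alpha$,
\[
\frac{10n\kappa}\eps h\le\frac{20n\kappa}{\eps}|Lv|+\frac\rho6z\le\frac1{2n}(Lv)^2+\frac{200n^3\kappa^2}{\eps^2}+\frac\rho6z .
\]
Use the last inequality in \eqref{eps} to bound $\eps^{-2}$. For all sufficiently small $\theta$, we conclude that
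\begin{equation}\label{AF}
\mathcal AF\ge Q-\frac{C_2}{(\theta t)^2}\qquad\text{where }F\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: the maximum principle.}
Fix $x\in M$. On the closed Riemannian unit ball centered at $x$, let
\[
\chi=1-d_g(x,\cdot)^2,\qquad G=t\chi^{20}F .
\]
We have $\Gamma(\chi)\le4$, and $L\chi\ge-C$ by \eqref{comparison}. Suppose that the maximum of $G$ over $[0,t_0]$ and this ball is positive. It is attained where $t>0$ and $\chi>0$. By Calabi's barrier argument \cite{Calabi}, we may assume that $\chi$ is smooth at that point. There $\nabla G=0$ and $\mathcal AG\le0$, so that
\[
\mathcal AF\le\frac Ft+\frac C{\chi^2}F\,(1+\sqrt h).
\]
By \eqref{FQ} and Young's inequality, the last term is at most
\[
C\chi^{-2}(1+Q)^{9/10}\le\tfrac12Q+C\chi^{-20}.
\]
Together with \eqref{AF}, this gives
\[
Q\le\frac{2F}t+\frac C{(\theta t)^2}+C\chi^{-20}.
\]
Insert this bound in the second inequality of \eqref{FQ}:
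\[
F\le2C_1\theta F+\frac C{\theta t}+C\chi^{-20}.
\]
We now fix $\theta$ so that \eqref{AF} holds and $2C_1\theta\le1/2$. Then $G\le C$. Since $\chi(x)=1$ and $x$ is arbitrary, $F\le C/t$ everywhere.

It remains to check that $\sqrt z\le2\Psi+1/(\theta t)$. If $z\le(\theta t)^{-5/2}$, then $2\Psi\ge\theta tz$, and the inequality follows. Otherwise $z\ge1$ and $2\Psi\ge z^{3/5}\ge\sqrt z$.
\end{proof}

\subsection{Doubling and Harnack inequalities}

\begin{theorem}\label{thm:foliation}
Assume \eqref{curv}. Then $P_t1=1$ and \eqref{D} holds up to time $1$. Moreover, volume doubling, the Poincar\'e inequality and the parabolic Harnack inequality hold for sub-Riemannian balls up to scale $c$. All constants depend only on $n$, $\rho$ and $\kappa$.
\end{theorem}

\begin{proof}
We obtain \eqref{D} from the Fisher information, following Nash \cite{Nash}. Fix $x$ and write $p_t=p_t(x,\cdot)$. For a compactly supported Lipschitz function $\chi$ with $0\le\chi\le1$, set $I_\chi=\int\chi^2\,\Gamma(p_t)/p_t\,d\mu$. By \eqref{LiYau} and integration by parts,
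\[
I_\chi\le\alpha\int_M\chi^2Lp_t\,d\mu+\frac Ct\le2\alpha\sqrt{\|\Gamma(\chi)\|_\infty\,I_\chi}+\frac Ct .
\]
Letting $\chi$ increase to $1$ with $\|\Gamma(\chi)\|_\infty\to0$ gives $\int\Gamma(p_t)/p_t\,d\mu\le C/t$. For $f=(R-d(x,\cdot))_+$ we deduce
\[
|\partial_tP_tf(x)|=|\E(f,p_t)|\le\sqrt{C/t},
\]
and hence $P_tf(x)\ge R-2\sqrt{Ct}$. Dividing by $R$ and letting $R\to\infty$ shows that $P_t1=1$. The same inequality then gives \eqref{D}, with $\Lambda$ depending only on $n,\rho,\kappa$.

Next, integrate \eqref{LiYau} along horizontal curves, as in \cite{LY}. For positive solutions and $0<s<t\le1$, this gives
\begin{equation}\label{harnack}
u(s,y)\le u(t,y')\left(\frac ts\right)^C\exp\left(\frac{\alpha\,d(y,y')^2}{4(t-s)}\right).
\end{equation}
Let $s\le1/4$ and $r=2\Lambda\sqrt s$. By \eqref{D} and \eqref{harnack},
\[
\frac12\le\int_{B(x,r)}p_s(x,y)\,d\mu(y)\le C\,p_{2s}(x,x)\,\mu(B(x,r)),
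\]
while
\[
p_{2s}(x,x)\,\mu(B(x,2r))\le C\int_{B(x,2r)}p_{4s}(x,y)\,d\mu(y)\le C .
\]
This proves doubling.

Finally, let $d(y,y')\le\sqrt t$ with $t\le1$. By \eqref{harnack}, both $p_t(y,\cdot)$ and $p_t(y',\cdot)$ are at least $c\,p_{t/2}(y,\cdot)$. So \eqref{overlap} holds, and Lemma \ref{lem:poincare} applies.
\end{proof}

\subsection{Distance comparison and a Bonnet--Myers type theorem}

The vertical term in \eqref{LiYau} allows us to compare the two distances. In the presence of transverse symmetries, such a comparison was obtained in \cite{BBGM}.

\begin{corollary}\label{cor:Myers}
Assume \eqref{curv}. Then
\[
d_g\le d\le C\left(d_g+\sqrt{d_g}\right).
\]
If in addition $\Rc_{\eps_0}\ge\lambda g_{\eps_0}$ for some $\eps_0\ge1$ and $\lambda>0$, then $M$ is compact and
\[
\mathrm{diam}(M,d)\le C(\ell+\sqrt\ell),\qquad\ell=\pi\sqrt{\frac{n\eps_0}\lambda}.
\]
\end{corollary}

\begin{proof}
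Since $|\nabla_\Ho\log u|\le1+|\nabla_\Ho\log u|^2$, the inequality \eqref{LiYau} implies
\[
\tfrac12|\nabla\log u|\le\alpha\,\partial_t\log u+\frac Ct .
\]
Suppose that $t=4\alpha\,d_g(x,y)$ lies in $(0,1]$. Traverse a Riemannian geodesic from $x$ to $y$ at speed $1/2\alpha$ during the time interval $[t/2,t]$. Integrating along it gives $u(t/2,x)\le Cu(t,y)$. In particular $p_{t/2}(x,\cdot)\le Cp_t(y,\cdot)$. By Theorem \ref{thm:foliation},
\[
d(x,y)\le\int_M\left(d(x,y')+d(y,y')\right)p_{t/2}(x,y')\,d\mu(y')\le C\sqrt t .
\]
This proves the comparison when $d_g\le1/4\alpha$. The general case follows by subdividing a geodesic.

Under the additional assumption, the Riccati inequality \eqref{riccati} for $g_{\eps_0}$ shows that minimizing geodesics have length at most $\pi\sqrt{n/\lambda}$. This is the Riemannian diameter bound of \cite{Baudoin}. Since $g\le\eps_0g_{\eps_0}$, we get $d_g\le\ell$, and the first part applies.
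\end{proof}

\end{document}
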